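# De Rham decompositions and Ulam's problem for all ℓᵖ-products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lytchak proved a de Rham decomposition theorem and uniqueness of finite roots for ℓ²-products of proper metric spaces. We extend both results to all locally compact spaces, complete or not, and to all ℓᵖ-products with 1 ≤ p < ∞. For the maximum metric we prove a de Rham theorem for connected locally compact spaces. Proper spaces have unique roots and satisfy cancellation for every p ∈ [1,∞]. For p < ∞, bounded complete spaces have unique roots, while for every n there are complete spaces whose m-th powers are isometric exactly when n divides m.

## 1. Introduction

Fix $p\in[1,\infty]$. Metric spaces are nonempty, products carry the $\ell^p$-metric, and $N_r(x)$ denotes a closed ball. The pointed product $\prod_i(X_i,o_i)$ consists of the tuples with $(d(x_i,o_i))_i\in\ell^p$.

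- A space is *irreducible* if it is not a point and every decomposition into two factors has a one-point factor. It is *diffuse* if it has no irreducible factor.
- A space is *locally complete* if every point has a complete neighbourhood, equivalently if it is open in its completion. Complete spaces and locally compact spaces are examples.
- For $2\le p<\infty$, a *flat* space is a real Hilbert space with the metric $\|x-y\|^{2/p}$. *Lines* and *planes* are flat spaces of dimension 1 and 2. For $p<2$ only the point is flat.

### Previous results

Ulam asked whether $A^2\cong B^2$ implies $A\cong B$. Fournier [Fo] gave an incomplete counterexample. Extending [FL, FLS], Lytchak [L] proved the following for $p=2$.

- Two splittings of $X$ have a common refinement if $X$ is bounded, or complete without a line factor.
- Complete spaces have a canonical decomposition. Proper spaces are uniquely products of a Euclidean space and non-Euclidean irreducible spaces.
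- Roots are unique for proper spaces and for pointed complete spaces.
- There are non-isometric complete spaces with isometric squares.

His positive results pass to $p<2$ on replacing $d$ by $d^{p/2}$. For $p>2$ this is no longer a metric in general.

The later preprint [C] proves cancellation and uniqueness of roots for *compact* spaces and further product metrics. I had access only to excerpts of [C], and I claim no novelty for the compact case of Theorem 3(a) below, for any $p$.

Other uniqueness results concern finite factorizations for $p=1$ [Td], finite spaces [AF], and linear decompositions of Banach spaces [Be]. For $p=\infty$ they concern products of locally uniquely geodesic spaces [Ma] and certain spaces with finitely many distances [FA].

### Results

Two splittings *commute* if they arise by grouping the factors of a single decomposition into four factors (see §2).

**Theorem 1 (refinement).** Any two splittings of $X$ commute in each of the following cases:

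(a) $1\le p<2$;

(b) $2\le p<\infty$, and $X$ is bounded, or completely metrizable without a plane factor;

(c) $p=\infty$, and $X$ is connected.

**Theorem 2 (decomposition).**

(a) Let $p<\infty$. Every locally complete space has a unique decomposition
$$X=E\times\prod_{i\in I}(X_i,o_i)\times D$$
with $E$ flat, the $X_i$ irreducible and not flat, and $D$ diffuse. The factor $D$ is complete. If $X$ contains no closed subset homeomorphic to $\ell^2$, in particular if $X$ is locally compact, then $\dim E<\infty$ and $D$ is a point.

(b) Let $p=\infty$. Every connected locally compact space has a unique decomposition into irreducible factors. For each $\delta>0$, only finitely many factors have diameter greater than $\delta$.

Uniqueness means that the coordinate splittings, and hence the fibres through every point, are determined up to permutation.

**Theorem 3 (roots and cancellation).** Let $n\ge1$.

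(a) Let $1\le p\le\infty$ and let $A,B,C$ be proper. If $A^n\cong B^n$, or if $A\times C\cong B\times C$, then $A\cong B$.

(b) Let $p<\infty$ and let $A,B$ be locally complete with $A^n\cong B^n$. If the diffuse factor of $A$ is bounded, then $A\cong B$. This applies whenever $A$ is locally compact, or bounded, or $\sigma$-compact, or of finite topological dimension.

**Theorem 4 (counterexamples).** For every $p<\infty$ and $n\ge2$ there are closed subsets $A,B$ of a separable $L^p$-space such that
$$A^m\cong B^m\iff n\mid m .$$

Theorem 1(a) also follows from [L], by passing to $d^{p/2}$ and completing. Apart from covering $2<p\le\infty$, the theorems go beyond [L] already for $p=2$. Properness is replaced by local compactness, Ulam's question is answered positively for bounded complete spaces, and uniqueness of roots of complete spaces is shown to fail in every degree $n\geq 2$, including odd degrees. Section 8 gives examples showing why the hypotheses are there.

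There are two main new ingredients. For $p<\infty$, the explicit identity (2) turns the commutator of two splittings into translations of the space. It needs neither completeness nor a triangle inequality for $d^{p/2}$. For $p=\infty$, we construct a random ball that is compatible with products and use it to define additive invariants.

From [L] I take the linearization, the use of Boolean algebras, matchings and cardinal algebras, and the idea of measurable products of rigid spaces. For $p=\infty$ I use the refinement theory of Hashimoto and McKenzie. Theorem 4 relies on a theorem of Kun.

## 2. Splittings

This section applies to metric spaces, and also to the graphs, posets and decorated graphs used later. We need only that every fibre of a product, with the induced structure, is a copy of the corresponding factor, and that a box $A'\times B'\subset A\times B$ inherits the product structure.

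As in [Mc], we record a splitting $X=A\times B$ by its *mixing map*
$$e\big((a,b),(a',b')\big)=(a,b').$$
This map determines both families of fibres. Put $X_e=A$ and $e^\perp(x,y)=e(y,x)$. A subset of $X$ is closed under $e$ exactly when it is a box.

Splittings $e,f$ commute if and only if
$$e\big(f(x,y),f(z,w)\big)=f\big(e(x,z),e(y,w)\big)\qquad(x,y,z,w\in X).\tag{1}$$
Necessity is clear. Conversely, (1) says precisely that $f$ acts coordinatewise on $A\times B$, say $f=f_A\times f_B$. The fibres of $e$ are then closed under $f$, so they are boxes for $f$. Thus $f_A$ and $f_B$ are splittings of $A$ and $B$.

**Lemma 1.** Suppose all splittings of $X$ commute. Then they form a Boolean algebra $\mathcal B(X)$, with complement $e^\perp$ and $(e\wedge f)(x,y)=e(f(x,y),y)$. Moreover:

- $\mathcal B(X_e)$ is the interval $[0,e]$, so atoms correspond to irreducible factors;
- finite partitions of $1$ correspond to finite product decompositions;
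- in any product decomposition, no nonzero element is disjoint from all coordinate splittings.

In particular, the coordinate splittings of a decomposition into irreducible factors are exactly the atoms.

*Proof.* Every splitting acts coordinatewise on any finite product decomposition, and so splits each of its factors. By induction, any finitely many splittings arise by grouping the factors of one finite decomposition. On these, the operations are intersection and complementation of index sets. A splitting of $X_e$ extends uniquely to a splitting below $e$. This gives everything but the third item. If $f$ is disjoint from all coordinate splittings, then any two points in a fibre of $X_f$ have the same coordinates, so $f=0$. ∎

For a metric space, let $d_e$ be the pseudometric on $X$ pulled back from $X_e$. In the setting of Lemma 1, $e\le f$ if and only if $d_e\le d_f$, and
$$d\big(e(x,y),f(x,y)\big)=d_{e\triangle f}(x,y).$$

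## 3. Refinement and decomposition for p < ∞

### Linearization

Fix $o\in X$ and put
$$k_x(z)=\tfrac12\big(d(o,x)^p+d(o,z)^p-d(x,z)^p\big),\qquad V=V(X)=\operatorname{span}\{k_x:x\in X\}\subset\mathbb R^X.$$
Since $k_x(z)=k_z(x)$, there is a well-defined symmetric bilinear form $\beta$ on $V$ with $\beta(v,k_x)=v(x)$. It satisfies
$$\beta(k_x-k_y,k_x-k_y)=d(x,y)^p.$$
We identify $x$ with $k_x$, so that $X\subset V$ and $o=0$. Convergence in $X$ implies pointwise convergence in $V$.

Define an additive group and a linear subspace by
$$T=T(X)=\{h\in V:X+h=X\},\qquad H=H(X)=\{h\in V:\mathbb Rh\subset T\}.$$
Both lie in $X$, so $\beta(h,h)>0$ for $0\neq h\in T$. Translations by elements of $T$ are isometries of $X$.

If $e$ is a splitting $X=A\times B$, then $k_{(a,b)}(a',b')=k_a(a')+k_b(b')$. Hence $V(X)=V(A)\oplus V(B)$ orthogonally, $X=A+B$, and
$$T(X)=T(A)\oplus T(B),\qquad H(X)=H(A)\oplus H(B).$$
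Let $P$ be the projection onto $V(A)$, and put $\bar P=1-P$. Then $P$ is $\beta$-symmetric, it preserves $T$ and $H$, and $e(x,y)=Px+\bar Py$.

Let $f$ be a second splitting, with projection $Q$, and put $\Theta=PQ-QP$. This operator is $\beta$-skew. By (1), $e$ and $f$ commute if and only if $\Theta=0$.

**Lemma 2.** For every metric space, $\Theta X\subset T$.

*Proof.* For $u,v,z\in X$,
$$
\begin{aligned}
e\Big(z,f\big(e(u,z),e(v,z)\big)\Big)
&=Pz+\bar P\big(Q(Pu+\bar Pz)+\bar Q(Pv+\bar Pz)\big)\\
&=z+\bar PQP(u-v),
\end{aligned}\tag{2}
$$
because $\bar P\bar QP=-\bar PQP$. The left side is a point of $X$. Taking $v=0$, and then $u=0$, shows that $\bar PQPX\subset T$. Replacing $e$ by $e^\perp$ gives $PQ\bar PX\subset T$. Finally, $\Theta=PQ\bar P-\bar PQP$. ∎

**Lemma 3.** If $L\subset H$ is a complete linear subspace, then $L$ is flat and $X=L\times(X\cap L^\perp)$.

*Proof.* The pair $(L,\beta)$ is a Hilbert space. For $x\in X$ and $h\in L$ we have $\beta(x-h,x-h)\ge0$. So $\beta(x,\cdot)$ is bounded on the unit ball of $L$. The Riesz representation theorem gives $V=L\oplus L^\perp$, and the claim follows from $X+L=X$. ∎

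A flat space $E$ satisfies $V(E)=H(E)=E$. Thus lines are irreducible, and $X$ has no line factor exactly when $H(X)=0$. We call such spaces *line-free*. Any pointed product of line-free spaces is line-free, since each coordinate of an element of $H$ lies in the space $H$ of that factor.

**Lemma 4.** Let $X$ be locally complete. Then $T$ and $H$ are complete. If $\Theta\ne0$, there is $g\in H$ with $\Theta g\neq0$. In particular, the splittings of a locally complete line-free space commute.

*Proof.* Let $(h_j)$ be Cauchy in $T$, and let $x\in X$. Choose $r>0$ with $N_r(x)$ complete. All the translates $N_r(x\pm h_j)$ are complete, so both sequences $x\pm h_j$ converge in $X$. Taking $x=0$ gives a limit $h$ of $(h_j)$. Pointwise convergence then gives $x\pm h\in X$ for all $x$, so $h\in T$. Applying this to $(\lambda h_j)$ for $\lambda\in\mathbb R$ shows that $H$ is complete too.

The form $\beta$ is nonnegative on $T$, hence on its rational span, hence on its real span. Divide this span by its null space and complete it, obtaining a Hilbert space $W$. Then $T$ is a closed subgroup of $W$, and $P,Q$ induce orthogonal projections of $W$. Since $4\Theta$ is the commutator of the reflections $2P-1$ and $2Q-1$, we have $\|\Theta\|\le\frac12$ on $W$. Thus $S=-\Theta^2=\Theta^*\Theta$ satisfies $0\le S\le\frac14$ and $ST\subset T$.

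Suppose $h=\Theta x\ne0$ for some $x\in X$. By Lemma 2, $h\in T$. Put $g=\Theta h\in T$. Then $\beta(g,x)=-\beta(h,h)\ne0$, so $g\ne0$. Likewise $\beta(\Theta g,h)=-\beta(g,g)\neq0$, so $\Theta g\ne0$. In $W$, the vector $g=\Theta h$ is orthogonal to $\ker S=\ker\Theta$.

It remains to show that $g\in H$. For $\lambda\in\mathbb R$ we use Kantorovich's rounding of Bernstein polynomials:
$$q_m(t)=\sum_{j=0}^m\Big\lfloor\lambda\binom mj\Big\rfloor t^j(1-t)^{m-j}\in\mathbb Z[t].$$
On $[0,\frac14]$ we have $|\lambda-q_m(t)|\le\min\{1,(m+1)(1-t)^m\}$. The spectral theorem gives $q_m(S)g\to\lambda g$ in $W$. Since $q_m(S)g\in T$, there is a unique $\gamma(\lambda)\in T$ whose image in $W$ is $\lambda g$.

The map $\gamma:\mathbb R\to T$ is a continuous homomorphism. For each $z\in X$, the function $\lambda\mapsto\gamma(\lambda)(z)$ is therefore linear. So $\gamma(\lambda)=\lambda g$ also in $V$, and $g\in H$. ∎

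**Proof of Theorem 1(a), (b).** For $h\in T$ and $m\in\mathbb N$,
$$m^{2/p}d(0,h)=d(0,mh)\le m\,d(0,h).$$
Hence $T=0$ if $p<2$ or if $X$ is bounded. In these cases Lemma 2 gives $\Theta=0$.

Now let $X$ be completely metrizable, so that it is a dense $G_\delta$ in its completion $\hat X$. Splittings extend to $\hat X$, and $V(X)\subset V(\hat X)$. For $h\in H(\hat X)$, Baire's theorem gives $X\cap(X+h)\ne\emptyset$. So $h\in X-X$, and $\Theta h\in T(X)$ by Lemma 2. Therefore $\Theta H(\hat X)\subset H(X)$.

If $\Theta\ne0$, Lemma 4 gives $g\in H(\hat X)$ with $\Theta g\ne0$. By skewness, $\Theta g$ and $\Theta^2g$ are nonzero orthogonal vectors of $H(X)$. By Lemma 3 they span a plane factor of $X$. ∎

**Lemma 5.** Let $Y$ be locally complete and line-free, with base point $o$. Then $\mathcal B(Y)$ is a complete Boolean algebra. If $(e_i)$ is a disjoint family with supremum $e$, then
$$d_e^p=\sum_i d_{e_i}^p,\qquad Y_e=\prod_i(Y_{e_i},o_i).$$

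*Proof.* Let $(e_\alpha)$ be an increasing net. The pseudometrics $d'=\lim d_{e_\alpha}$ and $d''=\lim d_{e_\alpha^\perp}$ satisfy $d^p=d'^p+d''^p$.

Fix $x,y$ and a complete ball $N_r(y)$ with $r>0$. The numbers $d_{e_\alpha}(x,y)^p$ increase to a finite limit. So for a large fixed $\alpha$, the points
$$w_\gamma=(e_\gamma\setminus e_\alpha)(x,y),\qquad\gamma\ge\alpha,$$
form a Cauchy net in $N_r(y)$, which converges. Hence $e_\gamma(x,y)=e_\alpha(x,w_\gamma)$ converges to some $z\in Y$. This point satisfies $d'(x,z)=0=d''(y,z)$. Thus $Y$ is the product of the metric quotients of $d'$ and $d''$, and this splitting is $\sup e_\alpha$. Applying this to nets of finite joins proves completeness of $\mathcal B(Y)$ and the formula for $d_e^p$.

So $Y_e$ embeds isometrically in the pointed product, and its image is closed under changing finitely many coordinates. Given a tuple, reset finitely many coordinates to $o_i$, so that all its finite truncations lie in a complete ball of $Y_e$ about $o$. They converge in $Y_e$. Restoring the changed coordinates proves surjectivity. ∎

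**Proof of Theorem 2(a).** By Lemmas 3 and 4, $X=H\times Y$ with $H(Y)=0$. The space $Y$ is closed in $X$, hence locally complete. Apply Lemma 5 to the atoms of $\mathcal B(Y)$ together with the complement of their supremum. This gives the decomposition.

In any decomposition of the stated form, the complement $Y'$ of $E$ is line-free. Hence $V(E)=H$ and $V(Y')=H^\perp$, which determines the splitting $E\times Y'$. By Lemma 1, each atom of $\mathcal B(Y')$ lies below a coordinate splitting, and this cannot be the one for $D$. So the $X_i$ correspond exactly to the atoms, and $D$ to the complement of their supremum.

For $x\ne y$ in $D$, the function $\nu(e)=d_e(x,y)^p$ is a nonzero, completely additive measure on the atomless complete algebra $\mathcal B(D)$. Below the complement of its largest null element, it is a strictly positive atomless measure. Repeated bisection embeds the Lebesgue measure algebra there, with the measure multiplied by a constant. The map $e\mapsto e(x,y)$ sends this copy homeomorphically onto a complete, hence closed, subset of $X$. By Bessaga and Pełczyński [BP], the Lebesgue measure algebra is homeomorphic to $\ell^2$. An infinite-dimensional $E$ also contains a closed copy of $\ell^2$. This proves the last assertion.

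Finally, let $z\in\hat D$. Choose $r>0$ such that the ball $N_r(o)$ of $\hat D$ lies in $D$, and choose $x\in D$ with $d(x,z)<r/2$. By the previous paragraph there is a partition $e_1,\dots,e_k$ of $1$ with $d_{e_j}(o,x)<r/2$ for all $j$. Then each $e_j(z,o)$ lies in $N_r(o)\subset D$. So all $k$ coordinates of $z$ lie in the factors of $D$, and $z\in D$. Thus $D$ is complete. ∎

## 4. Roots and cancellation for p < ∞

A finite product of complete diffuse spaces is diffuse, by Lemmas 4 and 1. So the decomposition of a finite product is the product of the decompositions. By uniqueness, an isometry respects the flat and diffuse factors, and acts coordinatewise on the irreducible factors after permuting them.

We also use the following observation. Let $\tau:I\to J$ be a bijection, and let $\phi_i:Z_i\to Z_{\tau i}$ be isometries. They define an isometry of the pointed products exactly when the *displacements* $d(\phi_io_i,o_{\tau i})$ are $p$-summable.

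**Proof of Theorem 3(b).** We treat the three parts of the decomposition separately.

*Flat parts.* We have $n\dim E_A=n\dim E_B$, so $E_A\cong E_B$.

*Irreducible parts.* We argue as in [L]. Let $I,J$ index the non-flat irreducible factors of $A,B$. The isometry gives a bijection $I\times\{1,\dots,n\}\to J\times\{1,\dots,n\}$. This is an $n$-regular bipartite multigraph on $I\sqcup J$, whose edges carry isometries with $p$-summable displacements. By Hall's theorem for locally finite graphs it has a perfect matching, which gives the required isometry.

*Diffuse parts.* A *cardinal algebra* is a commutative monoid with countable sums satisfying the following axioms [KM]:

1. $\sum_{k\ge0}a_k=a_0+\sum_{k\ge0}a_{k+1}$ and $\sum(a_k+b_k)=\sum a_k+\sum b_k$.
2. If $a+b=\sum c_k$, then $a=\sum a_k$ and $b=\sum b_k$ for some $a_k,b_k$ with $c_k=a_k+b_k$.
3. If $a_k=b_k+a_{k+1}$ for all $k$, then there is $c$ with $a_k=c+\sum_{j\ge k}b_j$ for all $k$.

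Tarski proved that in a cardinal algebra $na=nb$ implies $a=b$ [Ta; KM, Theorem 2.2].

Consider complete line-free spaces of cardinality at most $\kappa$, where $\kappa=\kappa^{\aleph_0}$ is large. Write $X\approx Y$ if
$$X\cong\prod_{k\in\mathbb N}(Z_k,x_k),\qquad Y\cong\prod_{k\in\mathbb N}(Z_k,y_k)\tag{3}$$
with the same spaces $Z_k$, possibly points, and arbitrary base points.

By Lemma 5, (3) identifies both $\mathcal B(X)$ and $\mathcal B(Y)$ with $\prod_k\mathcal B(Z_k)$. Corresponding factors are related by $\approx$, and they are isometric if they lie below a single coordinate. Intersecting two countable partitions in $\mathcal B(Y)$ therefore shows that $\approx$ is transitive.

Pointed products define countable sums of $\approx$-classes, independently of representatives and base points. Axiom 1 follows by reindexing.

For axiom 2, the identification above gives a single space $X$, a splitting $e$ and a partition $(f_k)$ with $[X_e]=a$, $[X_{e^\perp}]=b$ and $[X_{f_k}]=c_k$. Take $a_k=[X_{e\wedge f_k}]$ and $b_k=[X_{e^\perp\wedge f_k}]$, and apply Lemma 5.

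For axiom 3, let $X$ represent $a_0$. Choose inductively $1=e_0\ge e_1\ge\cdots$ with $[X_{e_k}]=a_k$ and $[X_{e_k\setminus e_{k+1}}]=b_k$. Take $c=[X_{\inf e_k}]$ and apply Lemma 5.

Tarski's theorem now gives $D_A\approx D_B$. If $D_A$ is bounded, then $\sum_k(\operatorname{diam}Z_k)^p<\infty$ in (3). Both pointed products are then the full Cartesian product, so $D_A\cong D_B$.

The listed special cases follow from Theorem 2(a), since $\ell^2$ is not locally compact, $\sigma$-compact or finite-dimensional. ∎

**Proof of Theorem 3(a) for $p<\infty$.** Only cancellation remains. The flat factors are finite-dimensional and cancel. So assume that $A,B,C$ are products of irreducible non-flat spaces $(Z_i,o_i)$, over disjoint index sets $I,J,L$. Properness implies:

(∗) In none of these products is there an infinite sequence of points with disjoint supports whose distances from the base point lie in a compact subset of $(0,\infty)$.

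Put $\rho_i=\max\{d(o_i,z):z\in N_1(o_i)\}$. Then $\sum\rho_i^p<\infty$. Otherwise there would be infinitely many disjoint finite blocks of indices with sums in $[1,2]$, contradicting (∗).

The isometry gives a bijection $\sigma:I\sqcup L\to J\sqcup L$ and isometries $\phi_i:Z_i\to Z_{\sigma i}$ with $p$-summable displacements $c_i$. Call $i$ *good* if $\rho_i,\rho_{\sigma i},c_i\le\frac12$. All but finitely many indices are good. For good $i$, the map $\phi_i$ carries $N_1(o_i)$ onto $N_1(o_{\sigma i})$.

A chain $i,\sigma i,\sigma^2i,\dots$ starting in $I$ has distinct terms. We claim that it reaches $J$. Otherwise all its terms from some $l\in L$ on are good and lie in $L$. Choose $z\in Z_l$ with $\delta=d(o_l,z)>0$. The successive images of $o_l$ stay within distance $1$ of the base points. So in each later factor, the image of $o_l$ or that of $z$ has distance in $[\delta/2,\delta+1]$ from the base point. This contradicts (∗).

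By symmetry, every backward chain from $J$ reaches $I$. Composing along chains gives a bijection $\tau:I\to J$ and isometries $Z_i\to Z_{\tau i}$. The chains are disjoint, so all but finitely many of these isometries preserve unit balls about the base points. Those have displacement at most $\rho_{\tau i}$. The displacements are thus $p$-summable, and $A\cong B$. ∎

## 5. Decomposition for the maximum metric

In §§5 and 6, $p=\infty$. A *graph* is a set with a reflexive symmetric relation. In a product, two vertices are adjacent when they are adjacent in every coordinate. A graph is *thin* if distinct vertices have distinct neighbourhoods $N(v)$. The next lemma is due to Hashimoto [Ha] for posets and to McKenzie [Mc] for graphs. We include a short proof.

**Lemma 6.** The splittings of a connected thin graph commute.

*Proof.* Let $\mathcal L(G)$ be the poset of nonempty sets $N(v_1)\cap\dots\cap N(v_k)$, $k\ge1$, ordered by inclusion. It is connected, and $\mathcal L(G\times G')=\mathcal L(G)\times\mathcal L(G')$. The injection $v\mapsto N(v)$ respects mixing maps. So it suffices to treat two splittings $A\times B=S\times T$ of a connected poset.

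Use coordinates $(s,t)$, and let $\pi$ be the projection to $A$. It is monotone and preserves the joins and meets that exist. If $s\le s'$ and $t\le t'$, then $(s,t)$ and $(s',t')$ are the meet and join of $(s',t)$ and $(s,t')$. Hence
$$\pi(s,t)=\pi(s',t)\iff\pi(s',t)\le\pi(s,t')\iff\pi(s,t')=\pi(s',t').$$
Write $s\equiv s'$ if $\pi(s,\cdot)=\pi(s',\cdot)$, and define $t\equiv t'$ similarly. As $T$ is connected, comparable $s,s'$ satisfy $s\equiv s'$ as soon as $\pi(s,t)=\pi(s',t)$ for one $t$. The same holds with $S$ and $T$ exchanged.

If $(s,t)\le(s',t')$ have the same image under $\pi$, then so does the intermediate point $(s',t)$. Thus $s\equiv s'$ and $t\equiv t'$. The fibres of $\pi$ are connected, so for arbitrary points
$$\pi(s,t)=\pi(s',t')\iff s\equiv s'\text{ and }t\equiv t'.$$
Let $f$ be the mixing map of $S\times T$. It follows that $\pi f(x,y)$ depends only on $\pi x$ and $\pi y$. The same holds for the projection to $B$, which proves (1). ∎

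For a metric space $X$ and $R>0$, let $G_R(X)$ be the graph whose vertices are the *sets* $N_R(x)$. Declare $N_R(x)$ and $N_R(y)$ adjacent when $d(x,y)\le R$. This does not depend on the choice of centres. The graph is thin, and
$$G_R(X\times Y)=G_R(X)\times G_R(Y).$$
The components of a product graph are the products of components.

**Proof of Theorem 1(c).** Each $G_R(X)$ is connected. By Lemma 6, the two sides of (1) have the same $R$-ball, so their distance is at most $R$. Let $R\to0$. ∎

**Proof of Theorem 2(b).** Uniqueness follows from Theorem 1(c) and Lemma 1.

For an ultrafilter $U$ of $\mathcal B(X)$, let $X_U$ be the metric quotient of the pseudometric $d_U=\inf_{e\in U}d_e$. Since $d_{e\vee f}=\max(d_e,d_f)$, compactness of the Stone space gives $d=\max_Ud_U$. The point $e(x,y)$ has the $U$-coordinate of $x$ if $e\in U$, and that of $y$ otherwise.

Given distinct $U_1,\dots,U_k$, choose a partition of $1$ with $e_j\in U_j$. Mixing shows that the coordinates at $U_1,\dots,U_k$ can be prescribed arbitrarily.

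Suppose in addition that $N_\delta(o)$ is compact and that $\operatorname{diam}X_{U_j}>2\delta$ for all $j$. The fibre of $X_{e_j}$ through $o$ is connected and has diameter greater than $2\delta$. So it contains a point at distance $\delta$ from $o$. These $k$ points are pairwise at distance $\delta$, so $k$ is bounded in terms of $\delta$. Thus for every $r>0$ only finitely many $X_U$ have diameter greater than $r$.

It follows that the full product $Z=\prod_UX_U$ is a metric space containing $X$ as a dense subspace. Being locally compact, $X$ is open in $Z$.

Let $z\in Z$. For each $U$, choose $x\in X$ with $x_U=z_U$, and choose $r>0$ such that the ball $N_r(x)$ of $Z$ lies in $X$. Choose $e\in U$ belonging to no other ultrafilter $U'$ with $\operatorname{diam}X_{U'}>r$. Consider the point that agrees with $z$ at the ultrafilters containing $e$, and with $x$ elsewhere. It lies in $N_r(x)$, hence in $X$. Finitely many of these elements $e$ have join $1$. Shrink them to a partition and mix the corresponding points. The result is $z$, so $X=Z$.

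Finally, suppose $X_U=A\times B$, and let $e$ be the resulting splitting of $X$ with $X_e=A$. If $e\in U$, then $d_U\le d_e$ and $B$ is a point. Otherwise $d_U\le d_{e^\perp}$ and $A$ is a point. So every $X_U$ is irreducible or a point. ∎

## 6. Roots and cancellation for the maximum metric

Unique factorization fails for disconnected spaces, even finite ones (§8). We use it instead for components of the graphs $G_R(X)$, first at small scales and then at one large scale.

Say that a graph has *finite type* if it is connected, thin, and has finitely many splittings. By Lemmas 1 and 6, this class is closed under factors and finite products.

**Lemma 7.** If $X$ is proper, every component $G$ of $G_R(X)$ has finite type.

*Proof.* A connected thin graph with more than one vertex is not complete. So it has two nonadjacent vertices within graph distance $2$ of any given vertex.

Fix a vertex $N_R(x)$ of $G$. If $G$ is a product of $k$ nontrivial factors, we obtain $2^k$ pairwise nonadjacent vertices within distance $2$ of it. Their centres lie in the compact set $N_{2R}(x)$ and are more than $R$ apart. So $k$ is bounded, and $\mathcal B(G)$ is finite. ∎

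We *decorate* graphs in one of two ways:

- by a metric on the vertex set, using the maximum metric on products;
- by a function $t$ from the vertex set to a fixed real vector space, taken modulo additive constants, using $t(v)+t'(v')$ on products.

The splittings of a decorated graph are among those of the underlying graph. So Lemmas 1 and 6 give, for either kind of decoration:

**(UF)** A decorated graph of finite type has a unique decomposition into finitely many irreducible decorated graphs. In particular, the isomorphism classes form a free commutative monoid.

Let $\mathcal K(X)$ be the space of nonempty compact subsets of $X$, with the Hausdorff metric $d_{\rm H}$. Note that
$$d_{\rm H}(S\times T,S'\times T')=\max\{d_{\rm H}(S,S'),d_{\rm H}(T,T')\}.$$

**Lemma 8.** To each compact $X$ and $\varepsilon>0$ one can assign a Borel probability measure $\mu_{X,\varepsilon}$ on $\mathcal K(X)$ such that:

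1. the assignment is invariant under isometries;
2. the support is the closure of the set of balls $N_\varepsilon(x)$;
3. $\mu_{X\times Y,\varepsilon}$ is the image of $\mu_{X,\varepsilon}\otimes\mu_{Y,\varepsilon}$ under $(S,T)\mapsto S\times T$.

*Proof.* Consider graphs of finite type decorated by totally bounded metrics. For each irreducible isomorphism type, choose a representative. On its compact completion choose a probability measure with full support that is invariant under all isometries. Such a measure is obtained by averaging over the compact isometry group. By invariance, it transfers unambiguously to every isomorphic decorated graph.

For a general decorated graph $G$ of this kind, use (UF) and put the product measure on the completion $\hat G$. This assignment respects isomorphisms and products.

The graph $G_\varepsilon(X)$ has finitely many components. Decorate each of them by $d_{\rm H}$, so that its completion is its closure in $\mathcal K(X)$. Let $\mu_{X,\varepsilon}$ be the average of their measures, with equal weights. Properties 1 and 2 are clear. Property 3 holds because the decorated components for $X\times Y$ are exactly the products of those for $X$ and for $Y$. ∎

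The next lemma combines the sampling idea of Gromov's reconstruction theorem with Lovász's idea of proving cancellation through multiplicative invariants.

**Lemma 9.** Consider pairs $(X,S)$ with $X$ proper and $S\in\mathcal K(X)$. There are a set $\mathcal I$ and an isometry invariant $\chi(X,S)\in[0,\infty)^{\mathcal I}$ of such pairs with
$$\chi(X\times Y,S\times T)=\chi(X,S)+\chi(Y,T),$$
such that $\chi(X,S)=\chi(Y,T)$ implies $X\cong Y$.

*Proof.* For $r>0$ put $X^{(r)}=\{x:\operatorname{dist}(x,S)\le r\}$, a compact space. Let $\xi_1,\dots,\xi_k$ be independent with law $\mu_{X^{(r)},\varepsilon}$. Let $\Delta$ be the random vector with entries
$$d_{\rm H}(\xi_i,\xi_j)\quad(i<j),\qquad \operatorname{dist}(\xi_i,S)=\min_{x\in\xi_i,\ s\in S}d(x,s).$$
For each vector $u$ with positive entries define
$$\chi_{r,\varepsilon,k,u}(X,S)=-\log\Pr[\Delta\le u\text{ entrywise}].$$
This number is finite. Indeed, with positive probability all the $\xi_i$ are as close as we like to one fixed $\varepsilon$-ball centred in $S$.

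For a product we have $(X\times Y)^{(r)}=X^{(r)}\times Y^{(r)}$. By Lemma 8, the vector $\Delta$ for the product is distributed as the entrywise maximum of independent vectors for $X$ and $Y$. So $\chi$ is additive.

Suppose $\chi(X,S)=\chi(Y,T)$, and fix $r$ and $\varepsilon$. By right continuity of distribution functions, the two vectors $\Delta$ have the same law for every $k$. For large $k$, on each side, the sample is $\varepsilon$-dense in the support with probability greater than $\frac12$. These two events are compact. Their images under $\Delta$ are thus compact sets of measure greater than $\frac12$, so they meet. Hence there are $\varepsilon$-dense samples $(\xi_i)$ and $(\eta_i)$ in the two supports with the same vector $\Delta$.

Every element of either support is within Hausdorff distance $\varepsilon$ of a singleton. Choosing such singletons, we get $3\varepsilon$-dense families $(x_i)$ in $X^{(r)}$ and $(y_i)$ in $Y^{(r)}$ with
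$$|d(x_i,x_j)-d(y_i,y_j)|\le4\varepsilon,\qquad|\operatorname{dist}(x_i,S)-\operatorname{dist}(y_i,T)|\le2\varepsilon.$$

Take $r=m$ and $\varepsilon=1/m$. Define $f_m:X^{(m)}\to Y^{(m)}$ by sending $x$ to some $y_i$ with $d(x,x_i)\le3/m$. This map has distortion at most $10/m$ and a $7/m$-dense image. It changes the distance to the marked set by at most $5/m$.

Since $Y$ is proper, the $f_m$ converge pointwise along a free ultrafilter to an isometric embedding $X\to Y$. The approximate preimages of any $y\in Y$ stay in a compact subset of $X$, so this embedding is onto. ∎

**Proof of Theorem 3(a) for $p=\infty$.** Let $\Phi:A^n\to B^n$ be an isometry. Fix $a\in A$ and write $\Phi(a,\dots,a)=(b_1,\dots,b_n)$. Choose $R>\max d(b_i,b_j)$.

Let $G_A$ be the component of $G_R(A)$ containing $N_R(a)$. Let $G_B$ be the component of $G_R(B)$ containing all the $N_R(b_i)$. Their vertices are compact sets, so we may decorate them by
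$$t_A(S)=\chi(A,S),\qquad t_B(T)=\chi(B,T).$$
The isometry $\Phi$ induces a graph isomorphism $G_A^n\to G_B^n$, written $(S_i)\mapsto(T_i)$. By Lemma 9,
$$\sum_it_A(S_i)=\sum_it_B(T_i).\tag{4}$$
By Lemma 7 and (UF), the decorated graphs $G_A$ and $G_B$ are isomorphic. That is, there are a bijection $\psi:G_A\to G_B$ and a constant $\Lambda\in\mathbb R^{\mathcal I}$ with
$$t_B\circ\psi=t_A+\Lambda.$$

Take infima in (4), separately for each index in $\mathcal I$. They are finite because $\chi\ge0$. We get $n\inf t_A=n\inf t_B$, and hence $\Lambda=0$. So $\chi(A,S)=\chi(B,\psi S)$ for any vertex $S$, and $A\cong B$ by Lemma 9.

Now let $\Phi:A\times C\to B\times C$ be an isometry, with $\Phi(a,c)=(b,c')$. Choose $R>d(c,c')$, so that $N_R(c)$ and $N_R(c')$ lie in the same component $G_C$. Then $\Phi$ induces an isomorphism $G_A\times G_C\to G_B\times G_C$ that preserves the sums of the functions $t$ exactly. Again (UF) gives $\psi$ and $\Lambda$. The equality $\inf t_A+\inf t_C=\inf t_B+\inf t_C$ forces $\Lambda=0$, and so $A\cong B$. ∎

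## 7. Counterexamples in every degree

We follow the scheme of [L, §9], replacing Laczkovich's graph by the following one.

**Theorem (Kun [Ku, Theorem 1.2]).** For every $n\ge2$ there is an $n$-regular, acyclic, measure-preserving Borel graph on a standard probability space $(\Omega,\mu)$, with a measurable bipartition $\Omega_0\sqcup\Omega_1$, on which every absolutely integrable antisymmetric circulation vanishes almost everywhere.

Here an antisymmetric circulation is a function on oriented edges with $\psi(u,v)=-\psi(v,u)$ and $\sum_v\psi(u,v)=0$. We discard invariant null sets freely.

**Proof of Theorem 4.** We work with $p=1$ and pass to general $p$ in Step 2.

*Step 1: rigid trees.* There is a Cantor set of algebraically independent numbers in $(1,2)$ [My]. Let $\ell$ be a Borel injection of the set of unoriented edges into it. Give the vertex set $\Gamma(v)$ of the component of $v$ the path metric $\rho$ with edge lengths $\ell$.

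A bijective similarity between two components preserves betweenness, so it maps edges to edges. If it maps distinct edges $s,t$ to $s',t'$, then $\ell(s')\ell(t)=\ell(t')\ell(s)$. Algebraic independence forces $s'=s$. Since every vertex lies on at least two edges, *the only bijective similarities between components are identity maps.*

Each component is irreducible. Indeed, a nontrivial $\ell^1$-product contains a rectangle, which violates the four-point condition for tree metrics.

*Step 2: the spaces.* Let $X_i$ consist of the measurable maps $f$ on $\Omega_i$, modulo null sets, with $f(v)\in\Gamma(v)$ and $\int\rho(v,f(v))\,d\mu<\infty$. Give it the metric $d(f,g)=\int\rho(f,g)\,d\mu$. A Cauchy sequence has a subsequence that is eventually constant at almost every point. So $X_i$ is complete, by Fatou's lemma.

Consider the pairs $(v,s)$ with $s$ an edge of $\Gamma(v)$. Give this set the $\sigma$-finite measure that integrates the weights $\ell(s)$ against $d\mu(v)$. Send $f$ to the indicator of the set of pairs for which $s$ lies on the path from $v$ to $f(v)$. This embeds $(X_i,d^{1/p})$ isometrically in a separable $L^p$-space.

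Taking $p$-th roots of metrics turns $\ell^1$-products into $\ell^p$-products. So it suffices to prove, for $p=1$, that $X_0^m\cong X_1^m$ exactly when $n\mid m$.

We view $X_i^m$ as the analogous space of maps on $\Omega_i\times\{1,\dots,m\}$, and write $\pi$ for the projection to $\Omega_i$. For $m=n$, enumerating the edges at each vertex identifies both parameter spaces with the edge set. The resulting bijection between them preserves measure and moves $\pi$ by less than $2$. Hence $X_0^n\cong X_1^n$, and so $X_0^m\cong X_1^m$ whenever $n\mid m$.

*Step 3: the splittings of $X_i^m$.* Words in the $n$ Borel neighbour maps give a countable set $\mathcal S_i\subset X_i^m$ whose values at each $\omega$ exhaust $\Gamma(\pi\omega)$. Every measurable set $M$ of parameters gives a splitting $e_M$, with $d_{e_M}(f,g)=\int_M\rho(f,g)$. We claim that there are no other splittings.

Let $e$ be a splitting. By Theorem 1(a), the function $M\mapsto d_{e\wedge e_M}(f,g)$ is defined, finitely additive, and bounded by $\int_M\rho(f,g)$. It therefore has a density $\rho'_\omega(f,g)$. Define $\rho''_\omega$ in the same way from $e^\perp$.

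Let $\mathcal F\supset\mathcal S_i$ be countable and closed under $e$. For almost every $\omega$, the functions $\rho'_\omega$ and $\rho''_\omega$ are pseudometrics on $\mathcal F$ with sum $\rho(f(\omega),g(\omega))$, and
$$\rho'_\omega\big(f,e(f,g)\big)=0=\rho''_\omega\big(g,e(f,g)\big).$$
So they descend to a splitting of $\Gamma(\pi\omega)$, and one of them vanishes by Step 1. Let $M$ be the set where $\rho''_\omega$ vanishes on $\mathcal S_i$. Since $\mathcal F$ may contain any given $f$ and $g$, we get $d_e=d_{e_M}$. This proves the claim.

*Step 4: isometries.* Let $F:X_0^m\to X_1^m$ be an isometry. By Step 3 it induces an isomorphism of the algebras of measurable sets modulo null sets. The parameter spaces are standard, so this isomorphism comes from a nonsingular Borel isomorphism $\phi$ between conull sets. Thus
$$\int_M\rho(f,g)=\int_{\phi M}\rho(Ff,Fg)\qquad\text{for all }M.$$
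With $w>0$ the Radon–Nikodym derivative of $\phi$, this means that
$$\rho\big(f(\omega),g(\omega)\big)=w(\omega)\,\rho\big(Ff(\phi\omega),Fg(\phi\omega)\big)\quad\text{almost everywhere.}$$

Let $f,g$ range over the countable set $\{\pi\}\cup\mathcal S_0\cup F^{-1}\mathcal S_1$. For almost every $\omega$, the rule $f(\omega)\mapsto Ff(\phi\omega)$ is then a bijective similarity $\Gamma(\pi\omega)\to\Gamma(\pi\phi\omega)$. By Step 1 it is the identity, and $w=1$. So $\phi$ preserves measure and components, and $(F\pi)(\phi\omega)=\pi\omega$. Since $F\pi\in X_1^m$,
$$\int\rho(\pi\omega,\pi\phi\omega)\,d\omega<\infty.\tag{5}$$

*Step 5: a circulation.* Let $c(u,v)$ count the parameters $\omega$ whose path from $\pi\omega$ to $\pi\phi\omega$ uses the oriented edge $(u,v)$. The graph preserves measure and all edges have length greater than $1$. By mass transport, $\int\sum_vc(u,v)\,d\mu(u)$ is therefore at most the integral in (5).

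So $\psi(u,v)=c(u,v)-c(v,u)$ is integrable, antisymmetric and integer-valued. Exactly $m$ paths start at almost every vertex of $\Omega_0$, and exactly $m$ end at almost every vertex of $\Omega_1$. Hence $\sum_v\psi(u,v)$ equals $m$ on $\Omega_0$ and $-m$ on $\Omega_1$.

Subtract from $\psi$ the flow that sends $m/n$ along every edge from $\Omega_0$ to $\Omega_1$. The result is an integrable antisymmetric circulation, so it vanishes by Kun's theorem. As $\psi$ is integer-valued, $m/n$ is an integer. ∎

## 8. The role of the hypotheses

1. A plane has noncommuting splittings. So does $\mathbb Q^2$ with the induced metric, although it has no line factor [Fo]. Thus neither condition in the second case of Theorem 1(b) can be dropped.

2. Theorem 2(a) fails for completely metrizable spaces. Take the points of $\prod_i\{0,2^{-i}\}$ with infinitely many nonzero coordinates. Every splitting extends to the compact product, so it is given by a set of coordinates. Each single coordinate is a factor. So there is no nontrivial flat or diffuse factor, and the product of the irreducible factors is the whole compact product.

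3. Cancellation fails for locally compact spaces. The discrete space $C=\prod_{\mathbb N}(\{0,1\},0)$ satisfies $\{0,1\}\times C\cong C$.

4. Let $p=\infty$. Let $\sum c_kx^k$ denote the space with $c_k$ clusters of $2^k$ points, with distance $1$ inside clusters and $2$ between clusters. Products of spaces correspond to products of polynomials. The identity of Hashimoto and Nakayama [HN],
$$(1+x+x^2)(1+x^3)=(1+x)(1+x^2+x^4),$$
has no common refinement. Indeed, counting points would force $1+x$ to be a factor of $1+x^3$, which the cluster sizes exclude. So connectedness cannot be dropped from Theorems 1(c) and 2(b).

5. In the same notation, $\aleph_0(1+x+x^3+x^4)$ and $\aleph_0(1+x+x^2+x^3+x^4)$ are not isometric, but both have square $\aleph_0(1+x+\dots+x^8)$. These spaces are bounded, complete and discrete. So Theorem 3(b) fails for $p=\infty$.
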